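\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\h}{\mathfrak h}
\newcommand{\cO}{\mathcal O}
\newcommand{\Un}{\underline{\mathcal N}}
\newcommand{\hUn}{\widehat{\underline{\mathcal N}}}
\newcommand{\ul}{\underline l}
\newcommand{\oD}{\overline\Delta}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{A short proof of strict transversality for slices in algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sevostyanov's theorem that each conjugacy class in a connected semisimple group in good characteristic meets a transversal slice $\Sigma_s$ of complementary dimension. His computer calculation is replaced by a closed formula for $\dim\Sigma_s$ and a reduction to Weyl group elements which fix only a line.
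\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected semisimple algebraic group over an algebraically closed field $\bf k$ whose characteristic is good for $G$, and let $W$ be its Weyl group. A transversal slice is \emph{strictly transversal} to a conjugacy class if it meets the class and has complementary dimension. The models for this notion are Slodowy's slices to nilpotent orbits \cite{Sl} and Steinberg's cross-section of the regular classes \cite{St}. Sevostyanov \cite{S1} attached a slice $\Sigma_s\subset G$ to every $s\in W$, and He and Lusztig \cite{HL} obtained slices from elliptic elements of minimal length.

Lusztig \cite{L2,L3} divided $G$ into strata, each consisting of classes of one dimension, and singled out a conjugacy class of $W$ for each stratum. Suppose that $s$ lies in this class and that its eigenvalues are suitably ordered. The main result of \cite{S2} (Theorem 5.2 there and below; see also \cite{S3}) says that $\Sigma_s$ is then strictly transversal to every class in the stratum. In \cite{S2} the dimension of $\Sigma_s$ is found cycle by cycle in the classical types. In the exceptional types, which have 168 strata, a computer program constructs the relevant systems of positive roots. The existence of intersection points is deduced from these dimensions and a further case analysis. Malten \cite{M} extended the theorem to more slices, using Sevostyanov's dimension calculations. Duan \cite{D} constructed slices for unipotent classes in any characteristic from braids, and matched the dimensions using the type-by-type description of Lusztig's map.

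Our proof rests on two observations. First,
\[
\dim\Sigma_s=\dim\h_0+\sum_{\alpha\in\Delta}\frac1{n(\alpha)},
\]
where $\h_0$ is the fixed space of $s$, and $n(\alpha)$ is the largest order of an eigenvalue of $s$ occurring in the root $\alpha$. So no positive system has to be constructed. Second, let $L$ be the Levi subgroup in which $s$ is elliptic. The difference between $\dim\Sigma_s$ and the codimension of the stratum's classes is a sum of the analogous differences for the Levi subgroups of semisimple rank one more than $L$. Thus only the case $\dim\h_0=1$ needs checking. This leaves one short count for the classical types, and 35 sums of at most five terms for the exceptional types, which are done by hand in the Appendix. The existence of intersection points is proved for all types at once, independently of the dimension identity.

The proof is therefore not free of cases. It also uses the theorems of Lusztig recalled in Section \ref{luspart}, which define the objects in the statement and settle the elliptic case. They are inputs of \cite{S2} as well, and for exceptional groups their proofs involve a computer. We use no further machine calculation and none of the results proved in \cite{S2}.

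Several ingredients are known. Proposition \ref{dim} is a form of the length formula and the minimality theorem of He and Nie \cite[\S\S2, 5]{HN}; we prove it by the classical Sturm--Hurwitz argument on sign changes. The numbers $1/n(\alpha)$ also occur as generic root valuations, see \cite{GKM}. Lemma \ref{conj} follows the approach to cross-sections in \cite{S1}, and the contraction at the end of Section \ref{stt} comes from \cite[1.1]{L1} and \cite{S2}. What is added here is the reduction in Lemma \ref{red}, and the use of the displayed formula to eliminate the computation.

\section{Notation}

Let $H$ be a maximal torus of $G$, $\Delta$ the root system and $l$ the rank. We give $\h_{\mathbb R}=X_*(H)\otimes\mathbb R$ a $W$-invariant scalar product and regard roots as vectors in it. Once positive roots are chosen, $\ul$ denotes the length function. We write $G_p$ for a group of the same type as $G$ over an algebraically closed field of characteristic exponent $p$.

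Fix $s\in W$ with a representative $\dot s\in G$. Let $\h_0\subset\h_{\mathbb R}$ be the fixed space of $s$, let $H_0$ be the centralizer of $\dot s$ in $H$, and let $T$ be the identity component of $H_0$. The Levi subgroup $L=Z_G(T)$ has root system $\Delta_L=\Delta\cap\h_0^\perp$. Since $s$ fixes $\h_0$ pointwise, it lies in the Weyl group of $L$. It is elliptic there, that is, it fixes no nonzero vector in the span of $\Delta_L$, and $T$ is the connected centre of $L$.

Write a nonzero rational vector $\alpha$ as a sum of complex eigenvectors of $s$ with distinct eigenvalues. We say that these eigenvalues \emph{occur} in $\alpha$, and let $n(\alpha)$ be the largest of their orders. Thus $n(\alpha)=1$ if and only if $s\alpha=\alpha$. The set of eigenvalues occurring in $\alpha$ is Galois stable, so for $s\alpha\ne\alpha$ we have
\begin{equation}\label{angle}
\min\{\theta\in(0,\pi]: e^{i\theta}\text{ occurs in }\alpha\}=\frac{2\pi}{n(\alpha)}.
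\end{equation}
Put
\[
d(s)=d_G(s)=\dim\h_0+\sum_{\alpha\in\Delta}\frac1{n(\alpha)}.
\]
The same definition applies to reductive groups in any characteristic.

\section{Transversal slices and their dimensions}\label{trans}

We recall the construction of \cite{S1}. Choose an orthogonal $s$-invariant decomposition $\h_{\mathbb R}=\h_0\oplus\h_1\oplus\dots\oplus\h_K$. For $i>0$, the summand $\h_i$ is either a plane which $s$ rotates through an angle $\theta_i\in(0,\pi)$, or a line on which $s=-1$, in which case $\theta_i=\pi$. We always assume that
\begin{equation}\label{order}
\theta_1\ge\theta_2\ge\dots\ge\theta_K.
\end{equation}
This is the ordering in \cite[Theorem 5.2]{S2}, where $\h_i$ is labelled by $\lambda=\cos(\theta_i/2)$. The summands there are also invariant under two involutions, which we shall not need.

Let $\oD_i$ be the $s$-stable set of roots orthogonal to all $\h_j$ with $j>i$ but not to $\h_i$. In particular $\oD_0$ is the set of roots fixed by $s$. Choose $h_i\in\h_i$ not orthogonal to any root outside $\h_i^\perp$, and call $\alpha\in\oD_i$ positive if $(\alpha,h_i)>0$. This defines a positive system $\Delta_+$, said to be \emph{associated to $s$}.

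Let $N$ be the unipotent group with roots $\Delta_+\setminus\oD_0$, and $N_s\subset N$ the subgroup with roots $\{\alpha\in\Delta_+:s\alpha<0\}$. Let $Z$ be generated by $H_0$ and the root subgroups of $\oD_0$. The slice is
\[
\Sigma_s=\dot sZN_s,\qquad\text{and}\qquad \dim\Sigma_s=\dim\h_0+|\oD_0|+\ul(s).
\]
Its transversality, established in \cite{S1}, plays no part in our arguments.

We need a second positive system. Choose a cocharacter $\rho$ of $T$ with $\langle\alpha,\rho\rangle\ne0$ for all $\alpha\in\Delta\setminus\Delta_L$, and put
\begin{equation}\label{prime}
\Delta'_+=(\Delta_+\cap\Delta_L)\cup\{\alpha\in\Delta:\langle\alpha,\rho\rangle>0\}.
\end{equation}

\begin{proposition}\label{dim}
{\rm(i)} $\dim\Sigma_s=d(s)$.

{\rm(ii)} With respect to $\Delta'_+$, the element $s$ has minimal length in its conjugacy class, and this length is $\sum_{\alpha\in\Delta_L}1/n(\alpha)$.
\end{proposition}

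\begin{proof}
Let $k$ be the order of $s$. Given any positive system, let $c(\alpha)$ be the number of $t\in\{0,\dots,k-1\}$ for which $s^t\alpha$ and $s^{t+1}\alpha$ have opposite signs. For each $t$ there are $2\ul(s)$ such roots, so
\begin{equation}\label{len}
\ul(s)=\frac1{2k}\sum_{\alpha\in\Delta}c(\alpha).
\end{equation}

Consider $\Delta_+$, and let $\alpha\in\oD_i$ with $i>0$. By \eqref{angle} and \eqref{order}, $\theta_i=2\pi/n(\alpha)$. The sign of $s^t\alpha$ is that of $(s^t\alpha,h_i)=A\cos(t\theta_i+\psi)$, where $A\neq0$ and $\psi$ are constants. As a function of real $t$, this has $2k/n(\alpha)$ zeros in $[0,k]$. They are simple, none is an integer, and they are at least $1$ apart. Hence $c(\alpha)=2k/n(\alpha)$. For $\alpha\in\oD_0$ we have $c(\alpha)=0$ and $n(\alpha)=1$. So \eqref{len} gives $|\oD_0|+\ul(s)=\sum_{\alpha\in\Delta}1/n(\alpha)$, which proves (i).

On passing to $\Delta'_+$, the numbers $c(\alpha)$ are unchanged on $\Delta_L$ and become zero outside it, because $s$ fixes $\rho$. This gives the length in (ii). For minimality it suffices to show that $c(\alpha)\ge2k/n(\alpha)$ for every $\alpha\in\Delta_L$ and every positive system.

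Take $x$ in the corresponding open chamber and put $f(t)=(s^t\alpha,x)$. The eigenvalue $1$ does not occur in $\alpha$, so by \eqref{angle}
\[
\sum_{t=0}^{k-1}f(t)e^{2\pi ijt/k}=0\qquad\text{for all integers $j$ with }|j|<k/n(\alpha).
\]
Write $c(\alpha)=2q$, and let the sign changes of $f$ be between $t_a$ and $t_a+1$, for $a=1,\dots,2q$. The function
\[
g(t)=\prod_{a=1}^{2q}\sin\frac{\pi(t-t_a-\frac12)}k
\]
is a linear combination of the $e^{2\pi ijt/k}$ with $|j|\le q$. The numbers $f(t)g(t)$, $0\le t<k$, are nonzero and of one sign, so their sum is nonzero. Hence $q\ge k/n(\alpha)$.
\end{proof}

\begin{lemma}\label{conj}
Every element of $N\dot sHN$ is conjugate to an element of $\dot sH_0N_s$.
\end{lemma}

\begin{proof}
Since $\h_{\mathbb R}=\h_0\oplus(s^{-1}-1)\h_{\mathbb R}$, the torus $H$ is the product of $T$ and the image of $t\mapsto\dot s^{-1}t\dot st^{-1}$. After conjugating by $H$ and then by $N$, we may therefore assume that the element is $\dot shv$ with $h\in H_0$ and $v\in N$.

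For a root $\alpha$ of $N$, let $\kappa(\alpha)\geq1$ be the least integer with $s^{\kappa(\alpha)}\alpha<0$. We claim that if $\alpha,\beta$ are roots of $N$ and $\gamma=a\alpha+b\beta$ is a root with $a,b>0$, then
\[
\kappa(\gamma)\le\max(\kappa(\alpha),\kappa(\beta)).
\]
Let $\alpha\in\oD_i$ and $\beta\in\oD_{i'}$ with $i'\le i$, so that $\gamma\in\oD_i$. On the positive roots of $\oD_i$, the function $\kappa$ depends only on the direction of the projection to $\h_i$. If $i'<i$, or if $\h_i$ is a line, this gives $\kappa(\gamma)=\kappa(\alpha)$. Otherwise the projection of $\gamma$ lies between those of $\alpha$ and $\beta$ in the half-plane $(\cdot,h_i)>0$. On this half-plane $\kappa$ is a monotone function of the polar angle, since $s$ is a rotation through less than $\pi$. This proves the claim.

Thus the root subgroups with $\kappa\le j$, multiplied in any order, form a group $N(j)$. We have $N(1)=N_s$, and $N(j)=N$ for large $j$. If $v\in N(j)$ with $j\ge2$, write $v=v'v_1$, where $v_1\in N_s$ and $v'$ involves only roots with $2\le\kappa\le j$. For these roots $\kappa(s\alpha)=\kappa(\alpha)-1$, so $v''=(\dot sh)v'(\dot sh)^{-1}\in N(j-1)$. Then $\dot shv=v''\dot shv_1$ is conjugate to $\dot shv_1v''\in\dot shN(j-1)$. Induction on $j$ completes the proof.
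\end{proof}

\section{The Lusztig partition}\label{luspart}

Let $\Un(G_p)$ be the set of unipotent classes of $G_p$. There are dimension-preserving injections $\pi_p:\Un(G_1)\to\Un(G_p)$ \cite[III.5.2]{Sp1}, and $\hUn(G)$ is the union of the sets $\Un(G_p)$ glued along them. If $G$ is not simple, this is done factor by factor. The codimension of $\cO\in\hUn(G)$ in its group $G_p$ is well defined, and we denote it by $\codim\cO$.

The Springer correspondence with trivial local systems gives an injection $F$ of $\hUn(G)$ into the set of irreducible representations of $W$. For $g\in G$ with Jordan decomposition $g_sg_u$, let $\phi_G(g)$ be the representation of $W$ obtained by $j$-induction from the Springer representation of $g_u\in Z_G(g_s)^0$. The strata of $G$ are the sets $G_\cO=\phi_G^{-1}(F(\cO))$, $\cO\in\hUn(G)$.

In \cite{L1} Lusztig defines a surjection $\Phi_p^G$ from the conjugacy classes of $W$ onto $\Un(G_p)$. We write $\Phi^G_p(s)$ for the image of the class of $s$. For a reductive group, this map is the product of the maps for the simple factors. We use the following facts.

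\begin{itemize}
\item[(A)] If $M$ is a Levi subgroup whose Weyl group contains $s$, then $\Phi_p^M(s)\subset\Phi_p^G(s)$. Indeed, by definition both classes contain $\Phi_p^L(s)$ \cite[1.1, 4.5]{L1}.

\item[(B)] If $s$ is elliptic, then $\codim\Phi_p^G(s)$ is the minimal length in the conjugacy class of $s$. This is \cite[Theorem 0.7]{L1} for good $p$. In general $\Phi^G_p(s)=\pi_p\Phi_1^G(s)$ by definition.

\item[(C)] The fibre of $\Phi_p^G$ over $\cO$ contains a unique class $\Psi_p^G(\cO)$ for which $\dim\h_0$ is minimal, and $\Psi_p^G\pi_p=\Psi_1^G$ \cite[Theorems 0.2, 0.4 and 3.1]{L2}. So the maps $\Psi^G_p$ glue to a map $\Psi^W$ on $\hUn(G)$.

\item[(D)] If $g\in G_\cO$, then $\dim Z_G(g)=\codim\cO$ \cite[2.4]{L3}.

\item[(E)] Let $w\in\Psi^W(\cO)$ have minimal length in its class with respect to a Borel subgroup $B\supset H$. Then $G_\cO$ is the union of the classes of smallest dimension among those which meet $B\dot wB$ \cite[Theorem 5.2]{L3}.
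\end{itemize}

For classical groups the proof of (E) is only announced in \cite{L3}, as noted in \cite{Cv}. As in \cite{S2}, we take (E) as given, and use it only to produce intersection points.

For classical groups we also recall the description of $\Psi^W$ \cite[\S1]{L2} and the dimensions of centralizers \cite{He,LS}.

\subsection*{$\bf A_l$}
The group $W$ permutes $E=\{\varepsilon_1,\dots,\varepsilon_{l+1}\}$. If $\cO$ has Jordan blocks of sizes $\lambda_1\ge\lambda_2\ge\cdots$, then $s\in\Psi^W(\cO)$ has orbits of sizes $\lambda_i$ on $E$. We have $\codim\cO=Q-1$, where
\begin{equation}\label{Q}
Q=\sum_{i,j}\min(\lambda_i,\lambda_j)=\sum_i(2i-1)\lambda_i.
\end{equation}

\subsection*{$\bf B_l$, $\bf C_l$, $\bf D_l$}
Here $\hUn(G)$ is the set of unipotent classes in characteristic $2$, and $W$ permutes $E=\{\pm\varepsilon_1,\dots,\pm\varepsilon_l\}$. A class $\cO$ is labelled by a partition $\lambda$ of $2l$ and a sign $\epsilon(\lambda_i)\in\{0,1\}$ for each even part size. (In type $D$ some labels belong to two classes, and what follows applies to both.) An element $s\in\Psi^W(\cO)$ has orbits of sizes $\lambda_i$ on $E$. An orbit $X$ satisfies $X=-X$ exactly when its size is even and has $\epsilon=1$.

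Let $t_{\rm odd}$ be the number of odd parts, and let $t_0$ and $t_1$ be the numbers of even parts with $\epsilon=0$ and $\epsilon=1$. With $Q$ as in \eqref{Q}, we have $Q/2=l+\sum_i(i-1)\lambda_i$ and
\begin{equation}\label{hess}
\codim\cO=
\begin{cases}
\frac12Q+\frac12t_{\rm odd}+t_0&\text{in types $B_l$ and $C_l$},\\[2pt]
\frac12Q-\frac12t_{\rm odd}-t_1&\text{in type $D_l$}.
\end{cases}
\end{equation}

\section{The strict transversality condition}\label{stt}

By Proposition \ref{dim}(i) and (D), the numerical part of the theorem is the identity
\begin{equation}\label{key}
d(s)=\codim\cO\qquad\text{for }\cO\in\hUn(G),\ s\in\Psi^W(\cO).
\end{equation}

\begin{lemma}\label{red}
If \eqref{key} holds whenever $G$ is simple and $\dim\h_0=1$, then it always holds.
\end{lemma}

\begin{proof}
For a reductive group, each side of \eqref{key} is the dimension of the centre plus a sum over the simple factors. So we may assume that $\cO\in\Un(G_p)$ for a single $p$. In this proof we work in $G_p$ and write $G$ for it.

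If $s$ is elliptic, then \eqref{key} follows from Proposition \ref{dim}(ii) and (B). In general, choose $u\in\Phi^L_p(s)$, so that $u\in\cO$ by (A). For a Levi subgroup $M\supset L$, put
\[
e(M)=d_M(s)-\dim Z_M(u).
\]
Then $e(L)=0$ by the elliptic case, and we must show that $e(G)=0$.

Let $\ell$ run over the lines in $X^*(T)\otimes\mathbb Q$ spanned by restrictions of roots. Let $T_\ell\subset T$ be the subtorus of codimension one annihilated by $\ell$, and put $M_\ell=Z_G(T_\ell)$. Each root outside $\Delta_L$ is a root of exactly one $M_\ell$. Hence
\[
d_G(s)-d_L(s)=\sum_\ell\bigl(d_{M_\ell}(s)-d_L(s)\bigr).
\]
Let $\mathfrak z$ be the Lie algebra of the reduced group $Z_G(u)$, which contains $T$. For every subtorus $T'\subset T$, the centralizer of $T'$ in $Z_G(u)$ has dimension $\dim\mathfrak z^{T'}$ \cite[\S9]{Bo}. Each nonzero weight of $T$ on $\mathfrak z$ is the restriction of a root, so it lies on exactly one $\ell$. Hence
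\[
\dim Z_G(u)-\dim Z_L(u)=\sum_\ell\bigl(\dim Z_{M_\ell}(u)-\dim Z_L(u)\bigr).
\]
Subtracting, we obtain $e(G)=\sum_\ell e(M_\ell)$.

Fix $M=M_\ell$. If $s'$ lies in the Weyl group of $M$ and $\Phi_p^M(s')=\Phi_p^M(s)$, then $\Phi_p^G(s')=\cO$ by (A). The fixed space of $s'$ therefore has dimension at least $\dim\h_0$. By (C), $s$ lies in the class which $\Psi_p^M$ assigns to $u$. The centre of $M$ has dimension $\dim\h_0-1$. So $s$ is elliptic in all simple factors of $M$ but one, and in that factor its fixed space is a line. The elliptic case and the hypothesis now give $e(M)=0$.
\end{proof}

We can now prove the theorem.

\begin{theorem}[Sevostyanov]\label{main}
Let $G$ be a connected semisimple algebraic group over an algebraically closed field of good characteristic. Let $\cO\in\hUn(G)$ and $s\in\Psi^W(\cO)$, and let $\Sigma_s$ be defined by a positive system associated to $s$ with the ordering \eqref{order}. Then every conjugacy class in $G_\cO$ meets the subvariety $\dot sH_0N_s$ of $\Sigma_s$, and for all $g\in G_\cO$
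\[
\dim Z_G(g)=\dim\Sigma_s=\codim\cO.
\]
\end{theorem}

\begin{proof}
We begin with \eqref{key}. By Lemma \ref{red} we may assume that $G$ is simple and $\dim\h_0=1$. For the exceptional types, the resulting 35 cases are checked in the Appendix. For the classical types the following count works for any $\dim\h_0$.

For $a\in E$, let $\lambda(a)$ be the size of its orbit. The minimal polynomial of $s$ on $a$ is $x^{\lambda(a)}-1$ or $x^{\lambda(a)/2}+1$, so $n(a)=\lambda(a)$. Grouping pairs by their orbits gives
\begin{equation}\label{Qsum}
\sum_{a,b\in E}\frac1{\max(\lambda(a),\lambda(b))}=Q.
\end{equation}
Consider a root $a\pm b$ with $a,b\in E$ and $b\ne\pm a$. If $a$ and $b$ belong to different (signed) cycles, they lie in orthogonal $s$-invariant subspaces, and
\begin{equation}\label{max}
n(a\pm b)=\max(\lambda(a),\lambda(b)).
\end{equation}
Otherwise the root has the form $a\pm s^ja$. For a primitive $\lambda(a)$-th root of unity $\zeta$, its $\zeta$-component is $1\pm\zeta^j$ times that of $a$. So \eqref{max} holds again, except for the roots $a+s^{\lambda(a)/2}a$ with $a$ in an orbit $X\ne-X$ of even size. These have $n=\lambda(a)/2$. Each such orbit $X$ gives $|X|/2$ of them, which raises $\sum1/n(\alpha)$ by $\frac12$.

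In type $A_l$ there are no such exceptions. The terms with $a=b$ in \eqref{Qsum} add up to the number of orbits, which is $\dim\h_0+1$. Hence $d(s)=Q-1=\codim\cO$.

In the other types, let $t=t_{\rm odd}+t_0+t_1$ be the number of orbits. The terms with $b=\pm a$ in \eqref{Qsum} add up to $2t$, and each root $a+b$ of $D_l$ comes from two ordered pairs $(a,b)$. Also $\dim\h_0=\frac12(t_{\rm odd}+t_0)$. So in type $D_l$
\[
d(s)=\frac{t_{\rm odd}+t_0}2+\frac{Q-2t}2+\frac{t_0}2=\frac Q2-\frac{t_{\rm odd}}2-t_1.
\]
In types $B_l$ and $C_l$ the remaining roots, $a$ or $2a$ with $a\in E$, add $\sum_a1/\lambda(a)=t$. Both results agree with \eqref{hess}. This proves \eqref{key}, and with it the equality of dimensions.

Now let $\gamma\subset G_\cO$ be a conjugacy class, and let $B'$ be the Borel subgroup of the positive system \eqref{prime}. Write $B'=B_LU$, where $B_L=B'\cap L$ and $U$ has the roots with $\langle\alpha,\rho\rangle>0$. By Proposition \ref{dim}(ii) and (E), $\gamma$ has the smallest dimension among the classes meeting $B'\dot sB'=(B_L\dot sB_L)U$. Take $xv\in\gamma$ with $x\in B_L\dot sB_L$ and $v\in U$. Then
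\[
x=\lim_{z\to0}\rho(z)\,xv\,\rho(z)^{-1}
\]
lies in the closure of $\gamma$. The class of $x$ also meets $B'\dot sB'$, so its dimension is at least $\dim\gamma$. Therefore $x\in\gamma$.

The roots of $B_L$ belong to $\Delta_+$, and none of them is fixed by $s$. Thus $B_L\subset HN$ and $x\in N\dot sHN$. By Lemma \ref{conj}, $\gamma$ meets $\dot sH_0N_s$.
\end{proof}

\section*{Appendix. The exceptional types}

The tables in \cite[\S2]{L2} list the fibres of $\Phi_p^G$, with the class $\Psi_p^G(\cO)$ first. Below are all first entries with $\dim\h_0=1$, under the names used there. A subscript $2$ or $3$ marks a unipotent class which exists only in that characteristic. The codimensions are taken from \cite{Sp2}; see also \cite[Chapter 22]{LS}. In Bala--Carter notation, the unipotent class $(A_5+A_1)'$ of $E_7$ is $E_6(a_3)$, and the classes $D_6(a_1)+A_1$ and $D_6+A_1$ of $E_8$ are $E_7(a_4)$ and $E_7(a_3)$.

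Let $n_1>\dots>n_k>1$ be the orders of the eigenvalues of $s$ other than $1$. Let $V_n$ be the sum of the $\h_i$ on which $s$ has order at least $n$, and let $r_n$ be the number of roots orthogonal to $V_n$. These are exactly the roots with $n(\alpha)<n$. Therefore
\[
d(s)=1+\frac{|\Delta|-r_{n_1}}{n_1}+\frac{r_{n_1}-r_{n_2}}{n_2}+\dots+\frac{r_{n_{k-1}}-r_{n_k}}{n_k}+r_{n_k}.
\]

With one exception, $V_n$ is spanned by the parabolic subsystem $R=\Delta\cap V_n\subset\Delta_L$. The types which occur determine $R$ up to conjugacy, and $r_n=|R^\perp|$ is read from the standard lists of orthogonal complements \cite{Ho,O}. The tables give the triples $(n,R,r_n)$, stopping once $r_n=0$. To find $R$, treat the components of $s$ separately by the following rules. The descriptions of the classes are Carter's \cite{C}, and $\varphi_n$ denotes the $n$-th cyclotomic polynomial.

\begin{enumerate}
\item A Coxeter element of $A_{q-1}$, with $q$ prime, has only eigenvalues of order $q$. The class $3A_2$ is elliptic in $E_6$. The class $E_6(a_1)$ has only eigenvalues of order $9$.

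\item We write $[k_1,k_2,\dots]$ for a product of negative cycles of lengths $k_i$ in a subsystem of type $D$ (in $F_4$, of type $B_3$ or $C_3$). Consider the cycle $\varepsilon_1\to\dots\to\varepsilon_k\to-\varepsilon_1$. For $k=1,2,4$ all its eigenvalues have order $2k$. For $k=2$ its span gives $D_2=2A_1$ ($B_2$ in $F_4$), and for $k=4$ it gives $D_4$. For $k=3,5$ the eigenvalue $-1$ occurs once. The other eigenvalues have order $2k$ and belong to the span of the roots $\varepsilon_i+\varepsilon_{i+1}$, which is of type $A_{k-1}$.

\item The classes $E_6$, $E_6(a_2)$, $E_7(a_1)$, $E_7(a_3)$ have characteristic polynomials $\varphi_{12}\varphi_3$, $\varphi_6^2\varphi_3$, $\varphi_{14}\varphi_2$, $\varphi_{10}\varphi_6\varphi_2$. Each $V_n$ is the image of some $s^j-1$, so $R$ is the parabolic subsystem in which $s^j$ is elliptic. In the first two cases $s^3$ has polynomial $\varphi_4^2$ or $\varphi_2^4$ on $V_{n_1}$, which forces $R=D_4$ inside $E_6$. In the third, $s^2$ gives $\varphi_7$ and $R=A_6$. In the fourth, $s^6$ and $s^2$ give $\varphi_5$ and $\varphi_5\varphi_3$, so $R=A_4$ and $R=A_4+A_2$.

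\item The classes $A_7'$ and $A_7''$ permute $\varepsilon_1,\dots,\varepsilon_8$ cyclically. The spaces $V_8$ and $V_4$ are the images of $s^4-1$ and $s^2-1$, and are spanned by subsystems $4A_1$ and $2A_3$ of $A_7$. For $A_7''$ we have $\Delta_L=A_7$, and these subsystems are parabolic. For $A_7'$ we have $\Delta_L=E_7$, whose other roots are the vectors $\frac12\sum\pm\varepsilon_i$ with four plus signs. Then $V_8$ contains $8+16$ roots, forming $D_4$. The space $V_4$ is the orthogonal complement in $E_7$ of the root $\frac12\sum(-1)^i\varepsilon_i$, which gives $D_6$.

\item The class $(A_5+A_1)''$ of $E_7$ is elliptic in $E_6$, and $V_3$ is spanned by $2A_2\subset A_5$. The plane $V_6$ is the exception mentioned above. Project the roots of $E_7$ to the span of $A_5$. We get the 30 roots of $A_5$, zero twice, and the weights of $\Lambda^j\mathbb C^6$ for $j=1,\dots,5$, with multiplicities $2,1,2,1,2$. A vector $\sum x_i\varepsilon_i$ is orthogonal to $V_6$ exactly when $\sum x_i\zeta^i=0$, where $\zeta$ is a primitive sixth root of unity. This holds for no root of $A_5$, and for $0,3,2,3,0$ weights of the five exterior powers. Hence $r_6=2+3+2\cdot2+3=12$.
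\end{enumerate}

In every row the sum $d(s)$ equals the codimension in the last column.

\begingroup
\footnotesize
\medmuskip=1mu
\setlength{\arraycolsep}{4pt}
\renewcommand{\arraystretch}{1.25}

\subsection*{$\bf G_2$} $|\Delta|=12$.
\[
\begin{array}{|l|l|l|l|c|}\hline
\Psi^W(\cO)&\cO&(n,R,r_n)&d(s)&\codim\\ \hline\hline
A_1&A_1&(2,A_1,2)&1+10/2+2&8\\
\tilde A_1&(\tilde A_1)_3&(2,\tilde A_1,2)&1+10/2+2&8\\ \hline
\end{array}
\]

\subsection*{$\bf F_4$} $|\Delta|=48$.
\[
\begin{array}{|l|l|l|l|c|}\hline
\Psi^W(\cO)&\cO&(n,R,r_n)&d(s)&\codim\\ \hline\hline
A_2+\tilde A_1&A_2+\tilde A_1&(3,A_2,6),\ (2,A_2+\tilde A_1,0)&1+42/3+6/2&18\\
\tilde A_2+A_1&(\tilde A_2+A_1)_2&(3,\tilde A_2,6),\ (2,\tilde A_2+A_1,0)&1+42/3+6/2&18\\
A_3=[2,1]&B_2&(4,B_2,8),\ (2,B_3,2)&1+40/4+6/2+2&16\\
B_2+A_1=[2,1]&(C_3(a_1))_2&(4,B_2,8),\ (2,C_3,2)&1+40/4+6/2+2&16\\ \hline
\end{array}
\]

\subsection*{$\bf E_6$} $|\Delta|=72$.
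\[
\begin{array}{|l|l|l|l|c|}\hline
\Psi^W(\cO)&\cO&(n,R,r_n)&d(s)&\codim\\ \hline\hline
A_3+2A_1=[2,1^3]&A_3+A_1&(4,2A_1,12),\ (2,D_5,0)&1+60/4+12/2&22\\
A_4+A_1&A_4+A_1&(5,A_4,2),\ (2,A_4+A_1,0)&1+70/5+2/2&16\\
D_5(a_1)=[3,2]&D_5(a_1)&(6,A_2,12),\ (4,A_2+2A_1,0)&1+60/6+12/4&14\\
D_5=[4,1]&D_5&(8,D_4,0)&1+72/8&10\\ \hline
\end{array}
\]

\subsection*{$\bf E_7$} $|\Delta|=126$.
\[
\begin{array}{|l|l|l|l|c|}\hline
\Psi^W(\cO)&\cO&(n,R,r_n)&d(s)&\codim\\ \hline\hline
3A_2&2A_2+A_1&(3,E_6,0)&1+126/3&43\\
A_3+3A_1=[2,1^3]+A_1&A_3+2A_1&(4,2A_1,26),\ (2,D_5+A_1,0)&1+100/4+26/2&39\\
D_4(a_1)+2A_1=[2^2,1^2]&A_3+A_2&(4,D_4,6),\ (2,D_6,2)&1+120/4+4/2+2&35\\
A_4+A_2&A_4+A_2&(5,A_4,6),\ (3,A_4+A_2,0)&1+120/5+6/3&27\\
(A_5+A_1)''&A_5'&(6,-,12),\ (3,2A_2,6),\ (2,E_6,0)&1+114/6+6/3+6/2&25\\
D_5(a_1)+A_1=[3,2]+A_1&D_5(a_1)+A_1&(6,A_2,30),\ (4,A_2+2A_1,2),\ (2,D_5+A_1,0)&1+96/6+28/4+2/2&25\\
E_6(a_2)&(A_5+A_1)'&(6,D_4,6),\ (3,E_6,0)&1+120/6+6/3&23\\
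D_5+A_1=[4,1]+A_1&D_5+A_1&(8,D_4,6),\ (2,D_5+A_1,0)&1+120/8+6/2&19\\
A_6&A_6&(7,A_6,0)&1+126/7&19\\
D_6(a_1)=[4,2]&D_6(a_1)&(8,D_4,6),\ (4,D_6,2)&1+120/8+4/4+2&19\\
E_6(a_1)&E_6(a_1)&(9,E_6,0)&1+126/9&15\\
E_6&E_6&(12,D_4,6),\ (3,E_6,0)&1+120/12+6/3&13\\ \hline
\end{array}
\]

\subsection*{$\bf E_8$} $|\Delta|=240$.
\[
\begin{array}{|l|l|l|l|c|}\hline
\Psi^W(\cO)&\cO&(n,R,r_n)&d(s)&\codim\\ \hline\hline
A_3+4A_1=[2,1^5]&A_3+2A_1&(4,2A_1,60),\ (2,D_7,0)&1+180/4+60/2&76\\
A_4+A_2+A_1&A_4+A_2+A_1&(5,A_4,20),\ (3,A_4+A_2,2),\ (2,A_4+A_2+A_1,0)&1+220/5+18/3+2/2&52\\
D_4+A_3=[3,2,1^2]&D_4+A_2&(6,A_2,72),\ (4,A_2+2A_1,12),\ (2,D_7,0)&1+168/6+60/4+12/2&50\\
D_5+2A_1=[4,1^3]&D_5+A_1&(8,D_4,24),\ (2,D_7,0)&1+216/8+24/2&40\\
A_6+A_1&A_6+A_1&(7,A_6,2),\ (2,A_6+A_1,0)&1+238/7+2/2&36\\
A_7'&D_6(a_1)+A_1&(8,D_4,24),\ (4,D_6,4),\ (2,E_7,2)&1+216/8+20/4+2/2+2&36\\
D_5+A_2=[4,1]+A_2&(D_5+A_2)_2&(8,D_4,24),\ (3,D_4+A_2,0)&1+216/8+24/3&36\\
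D_7(a_2)=[4,3]&D_7(a_2)&(8,D_4,24),\ (6,D_4+A_2,0)&1+216/8+24/6&32\\
A_7''&(A_7)_3&(8,4A_1,8),\ (4,2A_3,0)&1+232/8+8/4&32\\
E_6(a_1)+A_1&E_6(a_1)+A_1&(9,E_6,6),\ (2,E_6+A_1,0)&1+234/9+6/2&30\\
E_7(a_3)&D_6+A_1&(10,A_4,20),\ (6,A_4+A_2,2),\ (2,E_7,2)&1+220/10+18/6+2&28\\
D_7(a_1)=[5,2]&(D_7(a_1))_2&(10,A_4,20),\ (4,A_4+2A_1,0)&1+220/10+20/4&28\\
E_7(a_1)&E_7(a_1)&(14,A_6,2),\ (2,E_7,2)&1+238/14+2&20\\ \hline
\end{array}
\]
\endgroup

\end{document}
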